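\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Constant generating number: a short proof]{A short proof of the
  classification of pro-$p$ groups with constant generating number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Klopsch and Snopce determined the finitely generated pro-$p$ groups
  whose open subgroups all need the same number of generators.  We give
  a short proof of their theorem, for every prime $p$, by linear algebra
  in the adjoint representation.  The torsion-free groups are obtained
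  from a single argument that does not depend on $p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and write $d(G)$ for the least number of topological
generators of a pro-$p$ group $G$.  Following Klopsch and
Snopce~\cite{KlSn11}, we say that $G$ has \emph{constant generating
  number on open subgroups} if
\begin{equation}\tag{$*$}\label{equ:star}
  d(H) = d(G) \quad \text{for every open subgroup $H \leq G$.}
\end{equation}
The purpose of this note is to give a simpler proof of their
classification.

\begin{thm}[{Klopsch and Snopce \cite[Theorem~1.1]{KlSn11}}]
  \label{thm:main}
  A pro-$p$ group $G$ with $d = d(G) < \infty$ satisfies
  \eqref{equ:star} precisely when it is, up to isomorphism, one of the
  following:
  \begin{enumerate}
  \item $\Z_p^d$, where $d \geq 0$;
  \item $\langle y \rangle \ltimes \Z_p^{d-1}$, where $d \geq 2$ and the
    generator $y$ of $\langle y \rangle \cong \Z_p$ acts as the scalar
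    $1+p^s$ with $s \geq 1$ if $p$ is odd, and as one of the scalars
    $\pm(1+2^s)$ with $s \geq 2$ if $p=2$;
  \item $\langle w \rangle \ltimes \Z_3[\omega]$, where $p=3$, $d=2$,
    $\omega$ is a primitive cube root of unity and the generator $w$ of
    $\langle w \rangle \cong C_3$ acts as multiplication by $\omega$;
  \item $\langle y \rangle \ltimes \Z_2^{d-1}$, where $p=2$, $d \geq 2$
    and the generator $y$ of $\langle y \rangle \cong \Z_2$ acts as the
    scalar $-1$.
  \end{enumerate}
\end{thm}

The theorem arose from a question of Iwasawa, reported
in~\cite{DuLa83}: given $n$, which pro-$p$ groups satisfy
$d(H) - n = \lvert G:H \rvert (d(G)-n)$ for all open subgroups $H$?  For
an infinite $p$-adic analytic group the left side is bounded and the
index is not, so the formula amounts to \eqref{equ:star} together with
$d(G)=n$.  The analytic case with $n=3$ and $p>3$ was settled first, by
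Snopce~\cite{Sn09}.

The proof in~\cite{KlSn11} starts with saturable groups, which are
treated through their Lie lattices.  It then ascends from an open
saturable subgroup to $G$ in steps of index $p$, using the
classification of $\Z_p C_p$-lattices~\cite{HeRe62} and separate case
analyses for $p \geq 5$, $p=3$ and $p=2$.  In~\cite{KlSn14} the same
authors indicate a second proof for odd $p$.  It rests on the theorem of
Lubotzky and Mann~\cite{LuMa87} which relates hereditarily powerful
finite $p$-groups to modular $p$-groups.  The proof below has no
induction on the index, and it uses neither of these classification
results, nor the Lie bracket.  From the theory of $p$-adic analytic
groups it needs only the existence of a uniform open subgroup and the
additive structure on that subgroup.

\smallskip

Here is an outline.  Let $L$ be the adjoint module of a group $G$
satisfying \eqref{equ:star}, with $d \geq 2$.  The logarithms of the
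elements of a $2$-generated subgroup span at most a plane in $L$.  If
$G$ is torsion-free, it follows that each $g \neq 1$ acts on
$L/\Q_p \log g$ as a scalar $\chi(g)$.  The main observation is that
$\chi$ is a homomorphism on the whole of $G$ and has abelian kernel.
This leads to the groups (1), (2) and (4) simultaneously.  If $G$ has an
element of order $p$, then its minimal polynomial on $L$ has degree at
most $2$, and only the group (3) survives.

Several ingredients have precedents.  The idea of testing
\eqref{equ:star} on subgroups generated by one element and a few module
generators comes from~\cite{KlSn11}, as does the argument for
Lemma~\ref{lem:span}(i).  The construction of $\chi$ is a group analogue
of a classical fact: a Lie algebra in which $[x,z]$ always lies in the
span of $x$ and $z$ has bracket $[x,z] = l(x)z - l(z)x$ for a linear
form $l$; see~\cite{Mi76}.  Quadrelli~\cite{Qu14} describes the finitely
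generated torsion-free locally powerful groups by means of a character
of the same kind, which he obtains by induction on the number of
generators.

\bigskip

\noindent \textit{Notation.}  Subgroups are closed, homomorphisms are
continuous and generation is meant topologically.  The Frattini subgroup
of $K$ is $\Phi(K)$, and $C_p$ is the cyclic group of order $p$.


\section{The adjoint representation and preliminaries}
\label{sec:prelim}

We use the following standard results from~\cite{DDMS99}.

\begin{enumerate}
\item[(a)] If $d(H)$ is bounded on the open subgroups $H$ of a pro-$p$
  group $G$, then it is bounded on all subgroups; that is, $G$ has
  \emph{finite rank}.  A pro-$p$ group of finite rank has a uniform open
  normal subgroup, and uniform groups are torsion-free.  (See
  Proposition~3.11, Corollary~4.3 and Theorem~4.5 there.)
\item[(b)] In a uniform group $U$ the $p$th power map is injective, and
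  the operations
  \begin{equation}\label{equ:sum}
    u+v = \lim_{n \to \infty} \bigl( u^{p^n} v^{p^n} \bigr)^{1/p^n},
    \qquad \lambda u = u^\lambda \quad (\lambda \in \Z_p)
  \end{equation}
  turn the topological space $U$ into a free $\Z_p$-module of rank
  $d(U)$.  Automorphisms of the group $U$ are $\Z_p$-linear.  (See
  Section~4.3 there.)
\end{enumerate}

Let $G$ be a pro-$p$ group of finite rank.  Choose a uniform open normal
subgroup $U$, put $m = \lvert G:U \rvert$, and view $U$ as a lattice in
the vector space $L = \Q_p \otimes_{\Z_p} U$.  The dimension of $G$ is
$\dim L = d(U)$.  Conjugation $u \mapsto gug^{-1}$ defines a continuous
representation $\Ad \colon G \to \GL(L)$.  For $g \in G$ we have
$g^m \in U$, and we set
\[
  \log g = \tfrac{1}{m} \cdot (g^m) \in L.
\]
Directly from the definition, $\log u = u$ for $u \in U$, and
\[
  \log (g^\lambda) = \lambda \log g, \qquad
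  \log (ghg^{-1}) = \Ad(g) \log h
  \qquad (g,h \in G,\ \lambda \in \Z_p).
\]
In particular, $\Ad(g)$ fixes $\log g$.  Moreover, $\log g = 0$ only if
$g$ has finite order.  For a subgroup $K \leq G$, let $V(K)$ be the
subspace of $L$ spanned by $\log K$.  It is invariant under every
element that normalises $K$.

\begin{lem}\label{lem:span}
  Let $K$ be a subgroup of $G$.
  \begin{enumerate}
  \item[(i)] If $V(K) = L$, then $K$ is open.
  \item[(ii)] If $G$ satisfies \eqref{equ:star}, then $\dim L = d(G)$
    and $\dim V(K) \leq d(K)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (i) Let $K_0$ be a uniform open subgroup of $K \cap U$.  By
  \eqref{equ:sum}, $K_0$ is a $\Z_p$-submodule of $U$.  It contains a
  positive power of each element of $K$, so it spans $V(K) = L$.  Hence
  it is open in $U$.

  (ii) We have $\dim L = d(U) = d(G)$.  Adjoining $\dim L - \dim V(K)$
  suitable elements of $U$ to $K$, we obtain a subgroup $H$ with
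  $V(H) = L$.  By (i) it is open, so
  $\dim L = d(H) \leq d(K) + \dim L - \dim V(K)$.
\end{proof}

We also recall the transfer.  If $A$ is an abelian normal subgroup of
finite index $n$ in a pro-$p$ group $H$, then the transfer
$\tau \colon H \to A$ is a homomorphism, and $\tau(g) = g^n$ whenever
$A$ is central or $H = \langle g \rangle A$.  The next lemma is a
special case of a theorem of Schur.

\begin{lem}\label{lem:schur}
  A torsion-free pro-$p$ group with open centre is abelian.
\end{lem}

\begin{proof}
  The transfer into the centre has the form $g \mapsto g^n$ with
  $n \geq 1$, and so it is injective.
\end{proof}


\section{The classification -- proof of Theorem~\ref{thm:main}}

A non-trivial finite group fails \eqref{equ:star}, since its trivial
subgroup is open.  So for $d \leq 1$ the groups satisfying
\eqref{equ:star} are $1$ and $\Z_p$, and from now on we assume
$d \geq 2$.

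\subsection{}\label{sub:list}
We begin with the groups in the list.  For $\lambda \in 1 + p\Z_p$, let
$G_d(\lambda) = \langle y \rangle \ltimes N$, where
$\langle y \rangle \cong \Z_p$, $N \cong \Z_p^{d-1}$ and
$yny^{-1} = n^\lambda$ for $n \in N$.  Up to isomorphism, these are
exactly the groups (1), (2) and (4).  To see this, write
$\lambda = \varepsilon \mu$, where $\varepsilon = 1$ if $p$ is odd, and
$\varepsilon = \pm 1$, $\mu \in 1+4\Z_2$ if $p=2$.  The case $\mu = 1$
gives (1) and (4).  Otherwise $\mu$ generates a group $1 + p^s\Z_p$,
with $s \geq 2$ if $p=2$, and so does $1+p^s$.  Replacing $y$ by $y^\nu$
for a suitable $\nu \in \Z_p^*$ then turns $\lambda$ into
$\varepsilon(1+p^s)$, which gives (2).

An open subgroup $H$ of $G_d(\lambda)$ has the form
$\langle h \rangle \ltimes (H \cap N)$, where
$\langle h \rangle \cong \Z_p$, $H \cap N \cong \Z_p^{d-1}$ and $h$ acts
as a scalar congruent to $1$ modulo $p$.  Hence
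$H/\Phi(H) \cong C_p^d$, and \eqref{equ:star} holds.

Let $H$ be open in the group (3), and put $B = \Z_3[\omega]$.  As
$H \cap B \cong \Z_3^2$, we have $d(H) \geq 2$, with equality if
$H \leq B$.  If $H \not\leq B$, choose $h \in H \cap wB$.  Then
$H \cap B$ is an ideal of the principal ideal domain $\Z_3[\omega]$, and
a generator of this ideal generates $H$ together with $h$.  So
\eqref{equ:star} holds here too.

\subsection{}
For the converse, note that a finitely generated pro-$p$ group with
\eqref{equ:star} has finite rank, so that the notation of
Section~\ref{sec:prelim} applies.  By Lemma~\ref{lem:span}(ii) and
Subsection~\ref{sub:list}, the torsion-free case of the theorem follows
from the next result.

\begin{pro}\label{pro:torsion-free}
  Let $G$ be a torsion-free pro-$p$ group of finite rank and dimension
  $d \geq 2$.  Suppose that $\dim V(K) \leq 2$ for all subgroups $K$
  with $d(K) \leq 2$.  Then $G \cong G_d(\lambda)$ for some
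  $\lambda \in 1+p\Z_p$.
\end{pro}

\begin{proof}
  \textit{Step 1: the character $\chi$.}  Let $1 \neq g \in G$, so that
  $\ell_g = \Q_p \log g$ is a line.  For $v \in U \setminus \ell_g$, the
  plane $\ell_g + \Q_p v$ must equal $V(\langle g,v \rangle)$ and is
  therefore $\Ad(g)$-invariant.  Thus $\Ad(g)$ preserves every line of
  $L/\ell_g$, and it acts on this space as a scalar $\chi(g)$.  Put
  $\chi(1) = 1$.  The formula $\tr \Ad(g) = 1 + (d-1)\chi(g)$ shows that
  $\chi$ is continuous.

  If $d=2$, then $\chi = \det \circ \Ad$ is multiplicative.  If
  $d \geq 3$ and $K = \langle g,h \rangle$, then each $k \in K$ acts on
  the non-zero space $L/V(K)$ as the scalar $\chi(k)$, and again
  $\chi(gh) = \chi(g)\chi(h)$.  So $\chi \colon G \to \Q_p^*$ is a
  homomorphism.  Its image is a pro-$p$ group and hence lies in
  $1+p\Z_p$.

  \smallskip

  \noindent \textit{Step 2: $A = \ker \chi$ is abelian.}  For $a \in A$,
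  the map $\Ad(a) - 1$ sends $L$ into $\Q_p \log a$ and kills $\log a$.
  In particular, $\Ad(a)$ is unipotent.  Let $a,b \in A$, and put
  $x = \log a$, $z = \log b$.  We claim that $\Ad(a)z = z$.  This is
  clear if $x$ and $z$ are linearly dependent.  Otherwise write
  \[
    \Ad(a) z = z + \alpha x, \qquad \Ad(b) x = x + \beta z .
  \]
  On the plane spanned by $x$ and $z$, the unipotent map $\Ad(ab)$ has
  trace $2 + \alpha\beta$, so $\alpha\beta = 0$.  If $\beta = 0$, then
  $b$ commutes with $a^m$, and hence $z = \Ad(a^m) z = z + m \alpha x$.
  Thus $\alpha = 0$ in either case, as claimed.  Taking
  $b \in A \cap U$, we see that $A \cap U$ is central in $A$, and
  Lemma~\ref{lem:schur} applies.

  \smallskip

  \noindent \textit{Step 3: $G$ maps onto $\Z_p$.}  Since $G$ is
  finitely generated, it is enough to find an infinite abelian quotient.
  If $\chi(G)$ is infinite, we have one.  Otherwise $G/A$ is isomorphic
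  to a finite subgroup of $\Q_p^*$, hence cyclic, and
  $G = \langle g \rangle A$ for some $g \neq 1$.  The image of the
  transfer $G \to A$ then contains $g^{\lvert G:A \rvert}$, which has
  infinite order.

  \smallskip

  \noindent \textit{Step 4: the semidirect product.}  Let
  $\varphi \colon G \to \Z_p$ be onto, with kernel $N$, and let
  $\varphi(y) = 1$.  Then $G = \langle y \rangle \ltimes N$.  By
  \eqref{equ:sum}, the restriction of $\varphi$ to $U$ is $\Z_p$-linear.
  It extends to a $G$-invariant linear form $f$ on $L$ with
  $f(\log g) = \varphi(g)$ for all $g \in G$.  Put $W = \ker f$.

  For $g \notin N$ we have $L = \ell_g \oplus W$, so $\Ad(g)$ acts on
  $W$ as the scalar $\chi(g)$.  Since $G \setminus N$ generates $G$, the
  same is true for every $g \in G$.  Now an element $1 \neq n \in N$
  fixes the non-zero vector $\log n \in W$, so $\chi(n) = 1$.  Therefore
  $N \leq A$, and $N$ is abelian and torsion-free.  Its open subgroup
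  $N \cap U = W \cap U$ has rank $d-1$, and $y$ acts on this subgroup as
  the scalar $\lambda = \chi(y)$.  Hence $N \cong \Z_p^{d-1}$, and $y$
  acts as $\lambda$ on all of $N$.
\end{proof}

\subsection{}
It remains to treat groups with torsion.

\begin{pro}\label{pro:torsion}
  Let $G$ be a pro-$p$ group with \eqref{equ:star} and
  $2 \leq d = d(G) < \infty$.  If $G$ has an element $t$ of order $p$,
  then $G$ is isomorphic to the group \textup{(3)} of
  Theorem~\ref{thm:main}.
\end{pro}

\begin{proof}
  Put $T = \Ad(t)$.  By Lemma~\ref{lem:span}(ii), each $v \in U$ lies in
  a $T$-invariant subspace of dimension at most $2$, namely
  $V(\langle t,v \rangle)$.  So the minimal polynomial of $T$ has degree
  at most $2$.  It divides $X^p-1$, and $(X^p-1)/(X-1)$ is irreducible
  over $\Q_p$.  Thus either $T^2 = 1$, or $p=3$ and $T^2+T+1 = 0$.

  Suppose that $T^2 = 1$.  Choose $x_1, \ldots, x_d \in U$ forming a
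  basis of eigenvectors in $L$.  Then $t x_i t^{-1} = x_i^{\pm 1}$, and
  the minus sign can occur only for $p=2$.  The group
  $K = \langle x_1, \ldots, x_d \rangle$ is open by
  Lemma~\ref{lem:span}(i).  It is normalised by $t$, and $t$ acts
  trivially on $K/\Phi(K) \cong C_p^d$.  Also $t \notin K$, because
  $K \leq U$ is torsion-free.  Hence the open subgroup
  $\langle t \rangle K$ maps onto $C_p^{d+1}$, contrary to
  \eqref{equ:star}.

  So $p=3$, and every element of order $3$ in $G$ acts on $L$ with
  minimal polynomial $X^2+X+1$.  Through $T$, the space $L$ becomes a
  $\Q_3(\omega)$-vector space of dimension $d/2$.  A
  $\Q_3(\omega)$-basis chosen in $U$ generates, together with $t$, a
  subgroup $H$ with $V(H) = L$.  Lemma~\ref{lem:span}(ii) gives
  $d \leq 1 + d/2$, that is, $d=2$.

  By Proposition~\ref{pro:torsion-free}, applied to $U$, the commutator
  subgroup $[U,U]$ is procyclic.  Thus $V([U,U])$ is a $T$-invariant
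  subspace of dimension at most $1$.  As $T$ has no eigenvalue in
  $\Q_3$, this subspace is zero, and $U$ is abelian.  Consequently
  $B = \ker \Ad$ contains $U$ as an open central subgroup.  It has no
  element of order $3$, so $B \cong \Z_3^2$ by Lemma~\ref{lem:schur}.

  The finite $3$-group $G/B$ embeds in $\GL_2(\Z_3)$.  By Minkowski's
  lemma the kernel of $\GL_2(\Z_3) \to \GL_2(\F_3)$ is torsion-free, so
  $\lvert G:B \rvert$ divides $\lvert \GL_2(\F_3) \rvert = 48$.
  Therefore $G = \langle t \rangle \ltimes B$.  The action of $t$ makes
  $B$ a finitely generated torsion-free module of rank $1$ over the
  principal ideal domain $\Z_3[\omega]$, whence $B \cong \Z_3[\omega]$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.


\end{document}
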